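\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{pf}{Proof}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fnorm}[1]{\|#1\|_{\mathrm{sup}}}
\newcommand{\domattr}[1]{\mathcal{D}(#1)}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Distance to a Reachable Set---A Short Proof that\\ Intensity Bounds Attractor Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attractors survive small changes to a vector field, and the intensity of attraction of Meyer and McGehee attaches a number to the word ``small.'' Their main theorem says that an attractor continues immediately to every vector field whose distance from the original is less than its intensity. We give a short, self-contained proof of this theorem. It rests on one estimate. Near a set reachable under bounded control, the distance to that set decays at least as fast as $e^{-t}$ along solutions of any vector field whose deviation from the original is below the control bound. A sublevel set of the distance is therefore an attractor block for both vector fields. The estimate follows from one explicit comparison path and the triangle inequality.
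\end{abstract}

\section{Introduction}

A prediction made with a differential equation is useful only if it tolerates some error in the equation. Conley's theory of isolating blocks \cite{conley1978,conleyeaston1971} shows that attractors tolerate all errors below some unspecified threshold. To obtain an explicit threshold, McGehee \cite{mcgehee1988} introduced intensity of attraction for maps, and Meyer and McGehee \cite{MM} developed it for ordinary differential equations. The intensity $\mu(A)$ of an attractor $A$ for $x'=f(x)$ measures how strong a time-dependent control must be to drive a solution from $A$ out of every compact part of its domain of attraction. It has since been studied as an indicator of resilience \cite{KKL} and compared with its discrete-time counterpart \cite{YW}.

The main theorem of \cite{MM}, restated below as Theorem~\ref{main}, says that $A$ continues immediately to an attractor for $\hat f$ whenever $\fnorm{f-\hat f}<\mu(A)$. To prove it one must find a compact set that both flows carry into its own interior. Following the construction for maps in \cite{mcgehee1988}, Meyer and McGehee use the closure of the set $P$ of states reachable from $A$ under controls of a suitable size $r$. To show that solutions move off the boundary of this set, they
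\begin{itemize}
\item[(i)] prove that the map from controls in $L^\infty$ to endpoints of trajectories is open,
\item[(ii)] invoke continuity of the controlled flow in its initial point, and
\item[(iii)] combine these facts with concatenation of controls in an argument by contradiction.
\end{itemize}

We avoid the boundary of $P$ altogether by taking the block slightly larger. Given a solution $x$ of either equation and a point $p\in P$ near $x(0)$, consider
\[
y(t)=x(t)+e^{-t}\bigl(p-x(0)\bigr).
\]
This path starts at $p$ and needs a control of size at most $r$, so it stays in $P$. It also closes in on $x$ exponentially. Hence the distance to $P$ is a strict Lyapunov function for both flows near $P$, and any small sublevel set is a common block. This observation replaces all of (i)--(iii). In one dimension the decay of the distance can be checked directly.

\begin{example}\label{ex:intro}
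Let $f(x)=x(1-x)$ on $(-1,2)$, where it has Lipschitz constant $3$. The attractor $A=\{1\}$ has domain of attraction $(0,2)$ and intensity $1/4$, the maximum of $f$. Controls of size at most $0.24$ reach the interval $P=(0.6,1.2)$, at whose endpoints $f=\pm 0.24$. Suppose $\fnorm{f-\hat f}\le 0.2$. For $0\le h\le 0.01$,
\[
\hat f(0.6-h)\ge 0.24-3h-0.2\ge h
\qquad\text{and}\qquad
\hat f(1.2+h)\le -0.24+3h+0.2\le -h .
\]
So a solution at a small distance $h$ from $P$ approaches $P$ with speed at least $h$. In higher dimensions there are no endpoints at which to evaluate $f$, and the path $y$ does their job. \hfill //
\end{example}

The device of adding a small correction to a trajectory and reading off the required control is not new. A correction linear in $t$ is used to prove (i) in \cite[Lemma 6.8]{MM}, and a similar interpolation appears in \cite{YW}. The closest work outside intensity theory concerns barrier functions. Ratschan \cite[Lemma 2]{ratschan} uses local controllability at both ends of an orbit segment to show that an orbit meets the boundary of a closed reachable set at most once. Liu \cite[Section III]{liu} moves both ends of a segment by a linear correction. He deduces, by two arguments by contradiction, that the closed reachable set is uniformly asymptotically stable under weaker disturbances, and then obtains a Lyapunov function from a converse Lyapunov theorem. Either approach could be adapted to produce a common block. Our Proposition~\ref{decay} is an explicit form of Liu's stability statement with a direct proof, and the path $y$ is reminiscent of the ``guide'' of Krasovskii and Subbotin \cite{KS}. What we add is the choice of a correction that makes the distance itself a Lyapunov function, and the use of its sublevel set as the block.

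Sections~\ref{sec:prelim} and~\ref{sec:reach} recall the definitions of \cite{MM}. Section~\ref{sec:cont} contains the entire proof: a standard lemma on blocks, the distance estimate, and the theorem. None of the results discussed above is used in it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distances in $\R^n$}

Fix any norm $\norm{\cdot}$ on $\R^n$. For a nonempty set $S$, put $d(x,S)=\inf_{p\in S}\norm{x-p}$; this is a continuous function of $x$. We write $\overline S$ for the closure and $\interior(S)$ for the interior of $S$. A neighborhood of $S$ is a set whose interior contains $S$.

\subsection{Flows and Attractors}

As in \cite{MM}, vector fields are bounded, globally Lipschitz maps from an open set $U\subset\R^n$ to $\R^n$, and $\fnorm{f-\hat f}=\sup_{x\in U}\norm{f(x)-\hat f(x)}$. Throughout, $L$ is a Lipschitz constant for $f$, and $\varphi$ is the local flow of $x'=f(x)$. We use two textbook facts \cite{hale}: $\varphi$ is continuous on an open domain, and a solution confined to a compact subset of $U$ in forward time exists for all $t\ge0$. The flow need not be complete, so $\varphi^t(S)$ denotes the set of those points $\varphi^t(x)$, $x\in S$, that are defined.

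\begin{definition}
A set $S\subset U$ is \emph{invariant} if $\varphi^t(S)=S$ for every $t\in\R$. The \emph{omega limit set} of any $S\subset U$ is
\[
\omega(S)=\bigcap_{T\ge0}\overline{\bigcup_{t\ge T}\varphi^t(S)} .
\]
\end{definition}

\begin{definition}
A nonempty compact invariant set $A$ is an \emph{attractor} if it has a neighborhood $N$ with $\omega(N)=A$. Its \emph{domain of attraction} is $\domattr{A}=\{x\in U : \varnothing\ne\omega(x)\subset A\}$.
\end{definition}

\section{Reachable Sets and Intensity of Attraction}\label{sec:reach}

Intensity is defined through solutions of $x'=f(x)+g(t)$, where the control $g$ is measurable and $\norm{g}_\infty\le r$. A solution determines its control through $g=x'-f(x)$, so the solutions are exactly the following paths.

\begin{definition}
For $r\ge0$, an \emph{$r$-path} is an absolutely continuous map $x:[0,T]\to U$, with $T\ge0$, such that
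\[
\norm{x'(t)-f(x(t))}\le r\quad\text{for almost every }t .
\]
The \emph{reachable set} $P_r(S)$ consists of the endpoints of all $r$-paths that start in $S$.
\end{definition}

\noindent In particular $S\subset P_r(S)$. Restrictions and concatenations of $r$-paths are $r$-paths, so
\begin{equation}\label{trap}
\text{an $r$-path that starts in $P_r(S)$ stays in $P_r(S)$.}
\end{equation}

\begin{definition}\label{Idef}
The \emph{intensity} of an attractor $A$ is
\[
\mu(A)=\sup\bigl\{r\ge0 : P_r(A)\text{ lies in a compact subset of }\domattr{A}\bigr\}.
\]
\end{definition}

\section{Continuation of Attractors}\label{sec:cont}

\subsection{Attractor Blocks}

\begin{definition}
A nonempty compact set $B\subset U$ is an \emph{attractor block} if $\varphi^t(x)$ is defined and belongs to $\interior(B)$ for all $x\in B$ and $t>0$. It is \emph{associated with} $A$ if $\omega(B)=A$.
\end{definition}

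\noindent The following fact is classical \cite{conley1978}; we include its proof for completeness.

\begin{lemma}\label{block}
If $B$ is an attractor block, then $\omega(B)=\bigcap_{t\ge0}\varphi^t(B)$, and this set is an attractor.
\end{lemma}

\begin{pf}
The sets $\varphi^t(B)$, $t\ge0$, are nonempty, compact, and decreasing in $t$. So $\omega(B)$ is their intersection, which is a nonempty compact subset of $\varphi^1(B)\subset\interior(B)$. A point belongs to the intersection exactly when its backward orbit exists for all time and lies in $B$, that is, when its whole orbit does. Hence $\omega(B)$ is invariant, and it is an attractor with neighborhood $N=B$. \qed
\end{pf}

\subsection{Distance to a Reachable Set}

We now prove the estimate announced in the introduction.

\begin{proposition}\label{decay}
Let $0\le\delta<r$, and let $P=P_r(S)$ be nonempty with $\overline P\subset U$. Every $\delta$-path $x$ with $d(x(0),P)<\frac{r-\delta}{L+1}$ satisfies
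\[
d(x(t),P)\le e^{-t}\,d(x(0),P).
\]
\end{proposition}

\begin{pf}
Take any $p\in P$ with $\norm{p-x(0)}<\frac{r-\delta}{L+1}$, and put $y(t)=x(t)+e^{-t}(p-x(0))$. At almost every time for which $y(t)\in U$,
\begin{equation}\label{key}
\begin{aligned}
\norm{y'-f(y)}&\le\norm{x'-f(x)}+\norm{y'-x'}+\norm{f(x)-f(y)}\\
&\le\delta+(1+L)\norm{p-x(0)}\le r .
\end{aligned}
\end{equation}
Since $y(0)=p$, it follows from \eqref{trap} that $y$ stays in $P$ for as long as it stays in $U$. It never leaves $U$, because a first exit point would lie in $\overline P\subset U$. Thus
\[
d(x(t),P)\le\norm{x(t)-y(t)}=e^{-t}\norm{p-x(0)} .
\]
Take the infimum over $p$. \qed
\end{pf}

\subsection{Intensity and Continuation}

\begin{definition}
An attractor $A$ for $f$ \emph{continues immediately} to an attractor $\hat A$ for $\hat f$ if a single set $B$ is both an attractor block for $f$ associated with $A$ and an attractor block for $\hat f$ associated with $\hat A$.
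\end{definition}

\begin{theorem}[Meyer and McGehee {\cite[Theorem 6.12]{MM}}]\label{main}
Let $A$ be an attractor for $f$, and let $\hat f$ be a vector field with $\fnorm{f-\hat f}<\mu(A)$. Then $A$ continues immediately to an attractor $\hat A$ for $\hat f$.
\end{theorem}

\begin{pf}
Put $\delta=\fnorm{f-\hat f}$. By Definition~\ref{Idef} there is an $r>\delta$ for which $P=P_r(A)$ has compact closure in $\domattr{A}$. Let $N$ be a neighborhood of $A$ with $\omega(N)=A$, and let $W_\tau\subset U$ be the set of points that $\varphi$ carries into $\interior(N)$ at some time in $[0,\tau]$. These sets are open, increase with $\tau$, and cover $\domattr{A}$, so one of them contains $\overline P$. Fix this $\tau$, and choose $0<\epsilon<\frac{r-\delta}{L+1}$ so small that the compact set
\[
B=\{x\in\R^n : d(x,P)\le\epsilon\}
\]
lies in $W_\tau$.

Solutions of $x'=f(x)$ and of $x'=\hat f(x)$ are $\delta$-paths. By Proposition~\ref{decay}, those that start in $B$ satisfy $d(x(t),P)\le e^{-t}\epsilon<\epsilon$ for $t>0$. They therefore exist for all forward time and lie in $\interior(B)$ for $t>0$. So $B$ is an attractor block for both vector fields. By Lemma~\ref{block}, its omega limit set under the flow of $\hat f$ is an attractor $\hat A$.

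It remains to check that $\omega(B)=A$ under $\varphi$. As $A$ is invariant and $A\subset B$, we have $A\subset\omega(B)$. Conversely, every point of $B$ visits $N$ by time $\tau$, so for each $T\ge0$,
\[
\omega(B)\subset\varphi^{T+\tau}(B)\subset\bigcup_{t\ge T}\varphi^t(N).
\]
Hence $\omega(B)\subset\omega(N)=A$. \qed
\end{pf}

\begin{remark}
Nothing is lost by using a larger block than the one in \cite{MM}. The set $B$ serves all vector fields within $\delta$ of $f$ at once, and the decay estimate gives $\hat A\subset\overline P$. One can also recover the fact that $\overline P$ itself is a block for the flow $\hat\varphi$ of $\hat f$, as in \cite[Proposition 6.9]{MM}. Fix $T>0$ and replace $e^{-t}$ by $1-t/T$ in the definition of $y$. Then \eqref{key} holds on $[0,T]$ provided $\norm{p-x(0)}<(r-\delta)/(L+1/T)$, and now $x(T)=y(T)\in P$. Thus $\hat\varphi^T$ sends an open neighborhood of $\overline P$ into $P$. Since $\hat\varphi^T$ is a homeomorphism between open sets, $\hat\varphi^T(\overline P)\subset\interior(P)$.
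\end{remark}

Our last example shows that the inequality in Theorem~\ref{main} must be strict.

\begin{example}
Take $f$ and $A$ from Example~\ref{ex:intro}, and let $\hat f(x)=f(x)-\frac14=-(x-\frac12)^2$. Then $\fnorm{f-\hat f}=\mu(A)$. The only nonempty compact invariant set for $\hat f$ is $\{\frac12\}$, which repels the points to its left. So $\hat f$ has no attractor. \hfill //
\end{example}

\section{Conclusions}

The link between intensity and continuation comes down to inequality \eqref{key}. A control of size $\delta$ suffices to imitate the perturbed vector field, and the remaining $r-\delta$ suffices to close a small gap at an exponential rate. The rest of the proof is compactness.

The argument does need the remaining control to be available in every direction, since the gap $p-x(0)$ may point anywhere. For disturbances confined to a subspace, a variant raised in \cite{MM}, the path $y$ is generally inadmissible. It would be interesting to know whether a controllability hypothesis supplies an equally simple substitute.

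\end{document}
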